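\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\good}{\mathcal{E}_\eps}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title{Components and cliques of the split-and-drift random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split-and-drift random graph is the stationary state of a Markov chain on graphs with $n$ vertices, in which vertices are replaced by copies of other vertices and edges are deleted at rate $r$. It is a model of speciation whose connected components are the species. For $1\ll r\ll n$, Bienvenu, D\'ebarre and Lambert showed that the number of components lies asymptotically between $r/2$ and $2r\log n$, and conjectured that it is of order $r$. We prove that it is equivalent to $cr$ for a universal constant $c$, and we obtain the limiting distribution of the component sizes. We also show that the largest component has $(\frac12+o(1))\frac nr\log r\log\log r$ vertices and that, when $n\gg r\log r$, the largest clique has $(2+o(1))\frac nr/\log\frac{n}{r\log r}$ vertices. The proofs rest on a coupling with a graph-valued branching process, following a method used by Foutel-Rodier, Lambert and Schertzer for Kingman's coalescent with erosion.
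\end{abstract}

\section{Introduction}

\subsection{Motivation}

The ability to interbreed is not a transitive relation. Two populations may be reproductively isolated and still exchange genes through a chain of intermediate ones. It is therefore natural to represent populations as the vertices of a graph, to join those that can interbreed, and to define species as connected components.

\citet{BDL} proposed a neutral dynamics for this graph. A population that dies out is replaced by an offshoot of another one, which can interbreed with its parent and with the partners of its parent. Meanwhile populations diverge, so that edges are lost. The first questions about such a model are how many species it sustains and how large they are. We answer them when there are many species, each made of many populations.

\subsection{The split-and-drift random graph}

Let $n\ge2$ and $r>0$, and consider the following Markov chain on the graphs with vertex set $[n]=\{1,\dots,n\}$.
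\begin{itemize}
\item For each ordered pair $i\ne j$, at rate $1/2$, the vertex $j$ loses its edges and is then joined to $i$ and to the neighbours of $i$.
\item Each edge is deleted at rate $r$.
\end{itemize}
The \emph{split-and-drift random graph} $G_{n,r}$ is a graph with the stationary law of this chain. We write $K_n$ for its number of components, $L_n$ for the size of its largest component, and $\omega_n$ for the size of its largest clique. Unless stated otherwise, $r=r_n$ and limits are taken in the \emph{intermediate regime}
\begin{equation}\label{eq:regime}
r\to\infty,\qquad n/r\to\infty .
\end{equation}
The following facts are contained in Theorems~4.2 and~5.1 of \citet{BDL}.

\begin{theorem}[\citealp{BDL}]\label{thm:BDL}
\begin{enumerate}[label=\upshape(\roman*)]
\item For fixed $r$, the degree of a given vertex, divided by $n$, converges in distribution to the $\mathrm{Beta}(2,2r)$ law.
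\item Under \eqref{eq:regime},
\[
\frac r2+o_{\P}(r)\le K_n\le 2r\log n+o_{\P}(r\log n).
\]
\end{enumerate}
\end{theorem}

On the basis of simulations, these authors conjectured that $K_n$ is of order $r$, that is, that $\P(\alpha r\le K_n\le\beta r)\to1$ for some constants $\alpha,\beta>0$. They also computed the expected number of cliques of each size, which bounds $\omega_n$ from above. To our knowledge the conjecture has remained open, and the orders of magnitude of $L_n$ and $\omega_n$ have not been determined.

\subsection{Main results}

We prove three results. The first concerns typical components and settles the conjecture. The other two give equivalents of $L_n$ and $\omega_n$.

\paragraph{Number and size of the components.}
To \emph{duplicate} a vertex is to replace it by two adjacent vertices, each joined to all its former neighbours. The \emph{branching graph} is the graph-valued Markov process, indexed by a \emph{level} $x>0$, in which each vertex is duplicated at rate $1/x$ and each edge is deleted at rate $2/x^2$.

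Start it from a single vertex at level $u$. We will see that components split only finitely many times. We call \emph{terminal} the components present after the last split. The size at level $x$ of a terminal component $C$, divided by $x$, converges to some $W_C\in(0,\infty)$. Define a measure $\nu_u$ on $(0,\infty)$ by
\[
\nu_u(\varphi)=u\,\E\Big[\sum_{C\text{ terminal}}\varphi(W_C)\Big].
\]

\begin{theorem}\label{thm:small}
As $u\downarrow0$, $\nu_u$ converges in total variation to a measure $\nu$ of total mass $c\in[1/2,2]$. Under \eqref{eq:regime} the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item $K_n/r\to c$ in probability.
\item For every bounded continuous function $\varphi$ on $(0,\infty)$,
\[
\frac1{K_n}\sum_{C}\varphi\Big(\frac rn|C|\Big)\longrightarrow\frac{\nu(\varphi)}{c}
\quad\text{in probability},
\]
where the sum is over the components of $G_{n,r}$.
\item We have $\int y\,\nu(\mathrm dy)=1$, and $\nu((0,y])\sim4y$ as $y\downarrow0$.
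\end{enumerate}
\end{theorem}

\begin{remark}
Neither $c$ nor $\nu$ depends on the sequence $(r_n)$. We have no closed form for $c$, but the proof shows that it is within $8e^5u^{-1}e^{-1/u}$ of the total mass of $\nu_u$, for every $u<1$.
\end{remark}

Our method is the one by which \citet{FLS} study the small blocks of Kingman's coalescent with erosion. They reverse time in a coalescent with immigration, and obtain particles whose rates depend on the other particles only through their total number. This number is concentrated. Once it is replaced by its deterministic value, sampled blocks have independent branching genealogies, and a coupling that leaves most blocks unchanged carries the result to the model of interest.

We apply this scheme to the coalescent underlying $G_{n,r}$, whose time reversal was described by \citet{BDL}. Two new points arise. Distinct families are joined by edges, so a component need not lie in one family. Moreover, the branching graph must be followed over an unbounded range of levels, and we must show that it stops producing components. This will follow from a conservation law: duplications do not change, on average, the sum $\sum_v1/(1+d_v)$, where $d_v$ is the degree of $v$. This sum is familiar from the bound of \citet{Caro} and \citet{Wei} on the independence number.

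\paragraph{Size of the largest component.}
There are about $cr$ components with sizes of order $n/r$, and on that scale degrees have exponential tails. One might thus expect $L_n$ to be of order $(n/r)\log r$. It is in fact larger.

\begin{theorem}\label{thm:large}
Under \eqref{eq:regime},
\[
\frac{L_n}{(n/r)\log r\,\log\log r}\longrightarrow\frac12\quad\text{in probability}.
\]
\end{theorem}

Here is the heuristic. There are about $ur$ vertices at level $u$, and the most prolific of them has about $(n/r)(\log r)/u$ descendants in $G_{n,r}$. This family quickly acquires $(\log r)^{1+o(1)}$ lineages, any two of which remain adjacent with probability about $e^{-2/u}$. It stays connected when $e^{-2/u}\log r$ is large, which allows $u$ to be as small as $2/\log\log r$.

\paragraph{Size of the largest clique.}
A clique is a set of populations that can all interbreed. When $n\gg r\log r$, the expected number of cliques of size $k$ is large up to $k\approx en/r$. The next result shows that this does not give the right order for $\omega_n$.

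\begin{theorem}\label{thm:clique}
If $r\to\infty$ and $n/(r\log r)\to\infty$, then
\[
\omega_n\,\frac rn\,\log\Big(\frac n{r\log r}\Big)\longrightarrow2\quad\text{in probability}.
\]
\end{theorem}

To see where this comes from, follow the descendants of a clique and, whenever an edge between two of them is deleted, discard the endpoint with the smaller progeny. If the clique has $\mu x$ vertices at level $x$, one finds $\mu'\approx-\mu^2/(2x)$, so that $1/\mu$ grows like $\frac12\log x$. The procedure can be started at level $\log r$ and ends at level $n/r$. We will show that it is asymptotically optimal.

\paragraph{Outline.}
Section~\ref{S:coupling} recalls the coalescent construction of $G_{n,r}$ and couples it with the branching graph. Theorems~\ref{thm:small}, \ref{thm:large} and~\ref{thm:clique} are proved in Sections~\ref{S:small}, \ref{S:large} and~\ref{S:clique} respectively.

\paragraph{Possible extensions.}
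We expect $K_n$ to have Gaussian fluctuations of order $\sqrt r$. Our coupling does not give this, because the fluctuations of the number of lineages should contribute at the same order. We also leave open the behaviour of $\omega_n$ when $n/r=O(\log r)$.

\section{The branching graph}\label{S:coupling}

In this section we build $G_{n,r}$ as a state of a growing graph, and we enclose this growing graph between two branching graphs. We write w.h.p.\ for ``with probability tending to one''.

\subsection{Preliminaries on the coalescent construction}

The two constructions below are due to \citet{BDL}.

\paragraph{Backward construction.}
Run the coalescent of \citet{Kingman} on $[n]$, in which each pair of blocks merges at rate one, and mark each pair of distinct blocks at rate $r$. Join $i$ and $j$ if the pair formed by their blocks receives no mark before these blocks merge. The resulting graph has the law of $G_{n,r}$. Indeed, in the stationary chain, trace back the vertices from which $i$ and $j$ were copied. An edge was created when these two lineages separated, and it is handed down to $i$ and $j$ unless it is deleted on the way. In particular, the restriction of $G_{n,r}$ to $[k]$ has the law of $G_{k,r}$.

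\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\upshape(\roman*)]
\item A given set of $s\ge1$ vertices is a clique with probability $(1+r)^{1-s}$.
\item If $F$ is a connected graph on $s$ vertices of $[n]$, then
\[
\P(F\subseteq G_{n,r})\le p_s:=\frac{s!}{(2r)^{s-1}}.
\]
\item The degree of a given vertex has the mixed binomial law $\mathrm{Bin}(n-1,\Theta)$, where $\Theta$ has the $\mathrm{Beta}(2,2r)$ law.
\end{enumerate}
\end{lemma}

Points (i) and (iii) are known from \citet{BDL}.

\begin{proof}
Suppose that the $s$ lineages currently form $k$ blocks. In (i), the next merger must precede any mark on the $\binom k2$ pairs, which has probability $1/(1+r)$. In (ii), at least $k-1$ pairs of blocks are joined by an edge of $F$. The next merger precedes any mark on them with probability at most $\binom k2/((k-1)r)=k/(2r)$. Multiply over $k=2,\dots,s$.

For (iii), by consistency the indicators of the edges $\{1,j\}$, $j\ge2$, extend to an infinite exchangeable sequence. Apply de Finetti's theorem and Theorem~\ref{thm:BDL}(i).
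\end{proof}

\paragraph{Forward construction.}
Read from the root to the leaves, the coalescent gives a growing graph. It starts from two adjacent vertices. When it has $k$ vertices, each vertex is duplicated at rate $(k-1)/2$ and each pair of vertices is marked at rate $r$. A mark deletes the corresponding edge if it is present. Let $G_k^+$ be the graph just after it reaches $k$ vertices, and $G_k$ the graph just before it reaches $k+1$ vertices. We label both uniformly at random. Then $G_k$ has the law of $G_{k,r}$, and from now on we take $G_{n,r}=G_n$.

The graph $G_m^+$ is $G_{m-1}$ with one vertex duplicated, and the labels of the two copies form a uniform pair. Let $F$ be a connected graph on $s\ge2$ vertices of $[m]$. Distinguishing whether both copies belong to $F$, we get
\begin{equation}\label{eq:tree}
\P(F\subseteq G_m^+)\le p_s+\frac{s(s-1)}{m(m-1)}\,p_{s-1}\le2p_s
\qquad\text{if }2rs\le m(m-1).
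\end{equation}

\subsection{Definition and first properties}

For $a>0$, the \emph{branching graph with parameter $a$} is the process $(\B^a(x))_{x\ge u}$ in which each vertex is duplicated at rate $1/x$ and each pair of vertices is marked at rate $2a/x^2$. Marks delete edges as above. The process of the introduction is $\B^1$.

The \emph{family} of an initial vertex $v$ is the set of its descendants, and $N_v(x)$ is its size at level $x$. We will use the following facts.

\begin{enumerate}[label=(B\arabic*)]
\item The $N_v$ are independent Yule processes in the time $\log(x/u)$. Thus $N_v(x)$ is geometric on $\{1,2,\dots\}$ with parameter $u/x$, and $N_v(x)/x$ is a martingale with an a.s.\ positive limit. Moreover $\Var N_v(x)\le(x/u)^2$ and
\[
\E\big[e^{\theta uN_v(x)/x}\big]\le\frac1{1-\theta},\qquad 0\le\theta<1.
\]
\item The graphs induced on the families are independent branching graphs, each started from one vertex.
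\item Condition on the duplications. If $v$ and $w$ are adjacent at level $u$, then given descendants of $v$ and $w$ at level $x$ are adjacent with probability $e^{-2a(1/u-1/x)}$. The sets of edges attached to distinct pairs of families are independent.
\item Adjacent vertices have equal or adjacent ancestors. Hence components never merge, and the ancestors of a clique form a clique. This also holds in the forward construction.
\end{enumerate}

\subsection{Coupling the two graphs}

Choose a level $u$, possibly depending on $n$, such that $m=\lfloor ur\rfloor\to\infty$ and $m\le n$. Start from $G_m^+$ at level $u$. Independently of $G_m^+$, duplicate each vertex at rate $1/x$, and let $N(x)$ be the total number of vertices. While it exists, each pair of vertices carries a Poisson process of points $(x,\alpha)$ with intensity $2x^{-2}\dd x\dd\alpha$, $\alpha>0$.

Using as marks the points with $\alpha\le a$ defines $\B^a$, simultaneously for all $a$. Using the points with $\alpha\le rx/(N(x)-1)$ defines another process $\Gamma$ on the same vertices. When $N(x)=k$, the rates of $\Gamma$ are those of the forward construction multiplied by $2/((k-1)x)$. So $\Gamma$ is a time change of the forward construction, and we identify the two. In particular there is a random level $X$ such that
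\[
\Gamma(X)=G_n,\qquad N(X)=n.
\]
For $\eps\in(0,1/4)$, set $x_\pm=(1\pm\eps)n/r$ and
\[
\good=\Big\{\sup_{x\ge u}\Big|\frac{N(x)}{rx}-1\Big|\le\frac\eps4\Big\}.
\]

\begin{proposition}\label{prop:coupling}
We have $\P(\good)\to1$. For $n$ large, on $\good$,
\[
x_-\le X\le x_+\qquad\text{and}\qquad
\B^{1+\eps}(x)\subseteq\Gamma(x)\subseteq\B^{1-\eps}(x)\quad\text{for all }x\ge u.
\]
\end{proposition}

\begin{proof}
By (B1), $N(x)/(rx)$ is a martingale with mean $m/(ur)\to1$ and variance at most $1/m$. Doob's inequality gives the first claim. On $\good$ and for $m$ large, both $rx/N(x)$ and $rx/(N(x)-1)$ lie in $[1-\eps,1+\eps]$, which gives the second.
\end{proof}

\section{Number and size of the components}\label{S:small}

In this section we prove Theorem~\ref{thm:small}. We first show that a family produces finitely many components. We then show that the edges between families have little effect when $u$ is small.

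\subsection{Components of the branching graph}

Let $K^a(x)$ be the number of components of $\B^a(x)$. By (B4) it increases to a limit $K^a(\infty)$.

\begin{lemma}\label{lem:finite}
If $\B^a$ is started at level $x$ from a graph with $k$ vertices, then $\E[K^a(\infty)]\le ke^{2a/x}$.
\end{lemma}

\begin{proof}
Set $Z=\sum_v1/(1+d_v)$. The component of $v$ has at least $1+d_v$ vertices, so $K^a\le Z$. Duplicating $v$ changes $Z$ by
\[
\frac{d_v}{(d_v+1)(d_v+2)}-\sum_{w\sim v}\frac1{(d_w+1)(d_w+2)},
\]
and these changes sum to zero over $v$. The changes caused by the deletion of an edge, summed over all edges, give
\[
\sum_{v:\,d_v\ge1}d_v\Big(\frac1{d_v}-\frac1{d_v+1}\Big)\le Z.
\]
Hence $e^{2a/z}Z(z)$ is a nonnegative local supermartingale. It follows that $\E[K^a(z)]\le e^{2a/x}Z(x)\le ke^{2a/x}$ for all $z\ge x$.
\end{proof}

There are therefore finitely many splits. After the last one, each component is made of the descendants of finitely many vertices. By (B1) the limits $W_C$ exist and are positive, so $\nu_u$ is a well-defined finite measure.

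Let $f(u)=\E[K^1(\infty)]$ when the process starts from one vertex at level $u$. Dividing levels by $a$ shows that the corresponding expectation for $\B^a$ is $f(u/a)$. Deleting all edges at a level $u'>u$ can only increase the number of components, so $f(u)\le(u'/u)f(u')$. Consequently, for a single initial vertex,
\begin{equation}\label{eq:cont}
0\le\E\big[K^{1+\eps}(\infty)-K^{1-\eps}(\infty)\big]\le\frac{2\eps}{1-\eps}\,f(u).
\end{equation}

\subsection{Convergence}

Fix $u\in(0,1)$ and use the coupling from level $u$. Fix a continuous function $\varphi$ with $|\varphi|\le1$. For a graph $G$, set
\[
S(G)=\frac1r\sum_{C}\varphi\Big(\frac rn|C|\Big),
\]
the sum being over its components. Let $\tilde G_n$ be obtained from $G_n$ by deleting all edges between distinct families. We write $K_v^a(x)$ for the number of components of the graph induced by $\B^a(x)$ on the family of $v$.

\begin{lemma}\label{lem:cut}
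$S(\tilde G_n)\to\nu_u(\varphi)$ in probability.
\end{lemma}

\begin{proof}
Let $Y_v^n$ be the contribution of the family of $v$ to $rS(\tilde G_n)$. Let $Y_v=\sum_C\varphi(W_C)$, summed over the terminal components of the graph induced by $\B^1$ on this family. The $Y_v$ are i.i.d.\ and integrable, and their law does not depend on $n$. So $r^{-1}\sum_vY_v\to\nu_u(\varphi)$ in probability. On $\good$ we have $|Y_v^n-Y_v|\le2K_v^2(\infty)$, which is integrable.

Fix $y>u$ and call $v$ \emph{regular} if $K_v^{1-\eps}(y)=K_v^{1+\eps}(\infty)$. Suppose that $v$ is regular and that $\good$ holds. At every level $x\ge y$, the graphs induced on its family by $\B^{1+\eps}$ and $\B^{1-\eps}$ are nested and have equally many components. So they have the same components, and so do the graphs induced by $\Gamma$ and $\B^1$. These are the terminal components for $\B^1$.

Now $X\to\infty$ and $rX/n\to1$ in probability. Hence $Y_v^n-Y_v\to0$ in probability on the event that $v$ is regular and $\good$ holds. By symmetry and dominated convergence,
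\[
\limsup_{n\to\infty}\E\Big[\frac1r\sum_v|Y_v^n-Y_v|\,;\,\good\Big]
\le2u\,\E\big[K_1^2(\infty)\,;\,1\text{ is not regular}\big].
\]
The probability of not being regular is at most $\E[K_1^{1+\eps}(\infty)-K_1^{1-\eps}(y)]$. By monotone convergence and \eqref{eq:cont}, this vanishes when $y\to\infty$ and then $\eps\to0$.
\end{proof}

Say that $v$ is \emph{linked} if $\B^{1/2}(1)$ contains an edge between the family of $v$ and another family. Set $\eta(u)=8e^5u^{-1}e^{-1/u}$.

\begin{lemma}\label{lem:linked}
For $n$ large,
\begin{equation}\label{eq:linked}
\E\Big[\sum_{v\text{ linked}}N_v(1)\Big]\le4ru^{-1}e^{1-1/u},
\end{equation}
and $\E[\,|S(G_n)-S(\tilde G_n)|\,;\,\good]\le\eta(u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tree}, two initial vertices are adjacent with probability at most $2/r$. By (B3) and (B1), the left side of \eqref{eq:linked} is at most
\[
m^2\cdot\frac2r\cdot\E[N_1(1)^2N_2(1)]\,e^{1-1/u}\le m^2\cdot\frac2r\cdot\frac2{u^3}\,e^{1-1/u},
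\]
which proves \eqref{eq:linked}.

On $\good$, by (B4), no edge of $G_n$ leaves the family of a vertex that is not linked. Such families contribute equally to $S(G_n)$ and $S(\tilde G_n)$. In both graphs, the other families contain at most $\sum_{v\text{ linked}}K_v^2(\infty)$ components. Given the history up to level $1$, Lemma~\ref{lem:finite} bounds the expectation of $K^2_v(\infty)$ by $e^4N_v(1)$. The second claim now follows from \eqref{eq:linked}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

\paragraph{Existence of the limit.}
By Lemmas~\ref{lem:cut} and~\ref{lem:linked}, for all $M>0$ and $u<1$,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\E\big[\,|S(G_n)-\nu_u(\varphi)|\wedge M\big]\le\eta(u).
\end{equation}
The law of $S(G_n)$ does not depend on $u$. Thus $|\nu_u(\varphi)-\nu_{u'}(\varphi)|\le\eta(u)+\eta(u')$ for every continuous $\varphi$ with $|\varphi|\le1$. As $\eta(u)\to0$, the measures $\nu_u$ converge in total variation to a finite measure $\nu$. By \eqref{eq:approx}, $S(G_n)\to\nu(\varphi)$ in probability.

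The choice $\varphi=1$ gives (i). Theorem~\ref{thm:BDL}(ii) shows that $c\ge1/2$, and (ii) follows.

\paragraph{First moment.}
On $\good$, a vertex whose component has more than $Mn/r$ vertices descends from some $v$ that is linked or satisfies $N_v(x_+)>Mn/r$. By \eqref{eq:linked} and (B1), these two kinds of families contain on average at most $\eta(u)n$ and $4n/(uM)$ vertices at level $x_+$. Applying the convergence above to the function $y\wedge M$ gives
\[
1-\eta(u)-\frac4{uM}\le\int(y\wedge M)\,\nu(\mathrm dy)\le1.
\]
Letting $M\to\infty$ and then $u\to0$ yields $\int y\,\nu(\mathrm dy)=1$.

\paragraph{Small components.}
The number of components of size at most $k$ is bounded by $\sum_v(1+d_v)^{-1}\mathbf 1_{\{1+d_v\le k\}}$. We use Lemma~\ref{lem:basic}(iii) and the identity $\frac n{j+1}\binom{n-1}j=\binom n{j+1}$. They show that this sum has expectation
\[
(2r+1)\,\P\big(1\le\mathrm{Bin}(n,\Theta')\le k\big),\qquad\Theta'\sim\mathrm{Beta}(1,2r).
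\]
Taking $k=n$ gives $\E[K_n]\le2r+1$ for all $n$ and $r$, so $c\le2$ by Fatou's lemma. Since $r\Theta'$ converges to an exponential variable with rate $2$, taking $k=\lfloor yn/r\rfloor$ gives
\[
\nu((0,y])\le2(1-e^{-2y})\le4y.
\]
Here and below it is enough to treat values of $y$ that are not atoms of $\nu$.

For the converse, fix $x>0$ and let $k=\lfloor xr\rfloor$. Count the isolated vertices of $G_k$ that have at most $yn/r$ descendants in $G_n$. Each of them yields its own component of size at most $yn/r$. A vertex of $G_k$ is isolated with probability $\E[(1-\Theta)^{k-1}]\to(1+x/2)^{-2}$. Its number of descendants is given by a P\'olya urn independent of $G_k$. Multiplied by $k/n$, this number converges in distribution to a standard exponential variable. As our count is at most $xr$, bounded convergence gives
\[
\nu((0,y])\ge x(1+x/2)^{-2}(1-e^{-xy}).
\]
Divide by $y$, let $y\to0$, and then let $x\to\infty$. The right side tends to $4$, which completes the proof. \qed

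\section{Proof of Theorem~\ref{thm:large}}\label{S:large}

Set $\ell=\log r$ and fix $\eps\in(0,1/4)$. Both bounds use the coupling from a level $u$ close to $2/\log\ell$. In particular $m=r^{1-o(1)}$ and $m=o(r)$.

\subsection{Upper bound}

Take
\[
a=1-\eps,\qquad u=\frac{2a}{(1+\eps)\log\ell},\qquad q=e^{-2a(1/u-1)}\le e^2\ell^{-1-\eps}.
\]
Define a graph $H$ on the $m$ initial vertices by joining $v$ and $w$ if $\B^a(1)$ has an edge between their families. On $\good$, the ancestors of any component of $G_n$ lie in one component of $H$.

Large families tend to have more neighbours in $H$, so we estimate connectivity and size together. Let $M_v=uN_v(x_+)/x_+$ and
\[
\Sigma_s=\E\Big[\sum_{U}\exp\Big((1-2\eps)\sum_{v\in U}M_v\Big)\Big],
\]
where $U$ ranges over the sets of $s$ vertices that are connected in $H$. By $z^d\le d!\,e^z$, H\"older's inequality and (B1), for every $d\ge0$,
\begin{equation}\label{eq:moment}
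\E\big[N_v(1)^de^{(1-2\eps)M_v}\big]
\le\frac{d!}{(\eps u)^d}\,\E\big[e^{\eps uN_v(1)+(1-2\eps)M_v}\big]
\le\frac{d!}{\eps\,(\eps u)^d}.
\end{equation}
In particular $\Sigma_1\le m/\eps$.

Let $2\le s\le\lceil\ell\rceil$, and let $T$ be a tree on $s$ initial vertices with degrees $(d_v)$. By \eqref{eq:tree} and (B3), given the duplications, $T\subseteq H$ with probability at most
\[
2p_s\,q^{s-1}\prod_vN_v(1)^{d_v}.
\]
There are $(s-2)!/\prod_v(d_v-1)!$ trees with given degrees, and at most $4^{s-1}$ degree sequences. Since $\prod_vd_v\le\prod_v2^{d_v-1}=2^{s-2}$, we get $\sum_T\prod_vd_v!\le(8s)^{s-1}$. Together with \eqref{eq:moment} and $\binom msp_s\le m(u/2)^{s-1}$, this gives
\[
\Sigma_s\le\frac{2m}\eps\Big(\frac{4sq}{\eps^3u}\Big)^{s-1}\le\frac{2m}\eps\,e^{-2(s-1)}
\]
for $n$ large, because $\ell q/u\to0$.

Thus $\Sigma_{\lceil\ell\rceil}\to0$, and w.h.p.\ all components of $H$ have fewer than $\lceil\ell\rceil$ vertices. Moreover $\sum_{s\le\lceil\ell\rceil}\Sigma_s=o(r)$. By Markov's inequality, w.h.p.\ every component $U$ of $H$ satisfies $(1-2\eps)\sum_{v\in U}M_v\le\ell$. Hence w.h.p.
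\[
L_n\le\frac{x_+\ell}{(1-2\eps)u}=\frac{(1+\eps)^2}{(1-\eps)(1-2\eps)}\cdot\frac n{2r}\,\ell\log\ell .
\]

\subsection{Lower bound}

Now take $a=1+\eps$ and
\[
u=\frac{2a}{(1-2\eps)\log\ell},\qquad j=\lceil\ell^{1-\eps}\rceil,\qquad u'=u(1+j^{-3}),\qquad
b=\Big\lceil\frac{(1-\eps)\ell x_-}{u'j}\Big\rceil .
\]
Consider the graph induced by $\B^a$ on one family. Let $A_1$ be the event that it is a complete graph on $j$ vertices at level $u'$. Then
\[
\P(A_1)\ge\frac u{u'}\Big(1-\frac u{u'}\Big)^{j-1}e^{-aj^2(1/u-1/u')}=e^{-O(j\log j)}=r^{-o(1)}.
\]
Let $A_2$ be the event that each of these $j$ vertices has at least $b$ descendants at level $x_-$. By (B1),
\[
\P(A_2\mid A_1)=(1-u'/x_-)^{j(b-1)}\ge r^{-1+\eps-o(1)}.
\]

On $A_1\cap A_2$, choose $b$ such descendants in each of the $j$ subfamilies. For each of them, select one descendant at level $x_+$. In each subfamily, call one selected vertex the representative. All these choices are made using the duplications only.

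By (B3), applied from level $u'$, the representatives span an Erd\H os--R\'enyi graph with edge probability $q\ge e^{-2a/u}=\ell^{-1+2\eps}$. As $jq\ge\ell^\eps\gg\log j$, this graph is connected w.h.p.\ \citep{ER}. Any other selected vertex is adjacent to no representative with probability at most $(1-q)^{j-1}\to0$. So, given $A_1\cap A_2$, w.h.p.\ at least $(1-\eps)jb$ selected vertices lie in one component.

Each of the $m=r^{1-o(1)}$ independent families therefore has this property with probability at least $r^{-1+\eps-o(1)}$, and w.h.p.\ one of them has it. On $\good$, the ancestors at level $X$ of these selected vertices are distinct. By (B4) they lie in one component of $\B^a(X)\subseteq G_n$. Hence w.h.p.
\[
L_n\ge(1-\eps)jb\ge(1-o(1))\,\frac{(1-\eps)^3(1-2\eps)}{1+\eps}\cdot\frac n{2r}\,\ell\log\ell .
\]
Letting $\eps\to0$ in the two bounds proves the theorem. \qed

\section{Cliques of the split-and-drift random graph}\label{S:clique}

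In this section we prove Theorem~\ref{thm:clique}. We keep the notation $\ell=\log r$, we set
\[
\lambda=\log\frac n{r\ell}\longrightarrow\infty,
\]
and we use the coupling from level $u=\ell$.

\subsection{Vertices as intervals}

We use a classical representation of the duplications, which reveals the progeny of each vertex in advance. See \citet{Aldous} and \citet{Popovic} for constructions of this kind.

Give each initial vertex an interval, with independent exponential lengths of rate $\ell$. As the level increases, cut these intervals at uniform points, at rate one per unit length. An interval whose length is exponential with rate $x$ at level $x$ is cut at rate $1/x$. Given that it is still whole at level $z$, its length is exponential with rate $z$. Given that it is cut at level $z$, its two pieces have independent exponential lengths of rate $z$. So the pieces evolve as our vertices do. Moreover, given the duplications and the marks up to level $x$, their lengths at level $x$ are independent and exponential with rate $x$.

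We identify vertices with intervals. The \emph{length} of a clique is the total length of its vertices. Let $\F_x$ be generated by $G_m^+$, the initial intervals, and the cuts and marks up to level $x$.

\subsection{Lower bound}

Let $a=1+\eps$. We first estimate the cost of keeping a set inside a clique. The \emph{trace} of a vertex on a set $I$ is its intersection with $I$.

\begin{lemma}\label{lem:cost}
Let $I$ be an $\F_x$-measurable union of $s$ intervals that lie in distinct vertices of level $x$, with total length $\mu\le1$. For each mark of $\B^a$ with level in $(x,x']$, take the length of the shorter of the two traces on $I$ of the marked vertices. Let $D$ be the sum of these lengths. Then, for an absolute constant $C$,
\[
\E[D\mid\F_x]\le\frac a2\mu^2\log\frac{x'}x+\frac{2as\mu}x,
\qquad\Var(D\mid\F_x)\le\frac{C\mu^2}x.
\]
\end{lemma}

\begin{proof}
We work given $\F_x$. Lay the $s$ intervals end to end. The traces at level $z$ are the pieces of $[0,\mu]$ cut at $s-1$ fixed points and at the points of a Poisson process of rate $z-x$. Let $Q(z)$ be the sum, over unordered pairs of pieces, of the smaller length. An additional cut increases $Q(z)$ by an amount between $0$ and $\mu$.

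First ignore the fixed points. The pairs involving the leftmost piece contribute at most $\mu$. Two pieces that start at given Poisson points are both longer than $t$ with probability at most $e^{-2(z-x)t}$. By Mecke's formula the other pairs contribute on average at most $\frac12\mu^2(z-x)^2/(2(z-x))$. Restoring the fixed points gives
\[
\E[Q(z)]\le\mu^2z/4+s\mu.
\]
Given the cuts, $D$ is a Poisson sum with mean $\int_x^{x'}2az^{-2}Q(z)\dd z$. The first bound follows.

Since $\min(w,w')^2\le ww'$, the variance of this Poisson sum is at most $a\mu^2/x$. The Poincar\'e inequality bounds the variance of a Poisson functional by the expected integral, against the intensity, of the squared effect of an additional point \citep[Chapter~18]{LP}. It gives $\Var Q(z)\le\mu^3z$. By Minkowski's inequality, the conditional mean of $D$ given the cuts has standard deviation at most $4a\mu^{3/2}x^{-1/2}$. This proves the second bound.
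\end{proof}

Fix $A>0$ and an integer $J\ge2A+2$, and set $x_i=\ell(x_+/\ell)^{i/J}$ for $0\le i\le J$. As $me^{-\ell/2}\to\infty$, w.h.p.\ some initial vertex has length at least $1/2$. Let $I_0$ be a subinterval of it of length $A/\lambda$.

We obtain $I_{i+1}$ from $I_i$ by removing, for each mark of $\B^a$ with level in $(x_i,x_{i+1}]$, the shorter of the two traces on $I_i$. From level $x_i$ on, the trace of a vertex on $I_i$ is either empty or equal to its trace on $I_0$, so it is an interval. No mark up to level $x_+$ falls on two vertices that both meet $I_J$. Hence the vertices meeting $I_J$ form a clique of $\B^a(x)$, for every $x\le x_+$.

Let $\mu_i$ be the length of $I_i$, and $s_i$ the number of vertices of level $x_i$ that meet it. Counting the cuts in $I_0$ gives $\E[s_i]\le1+Ax_i/\lambda$, so $s_i/x_i\to0$ in probability. By Lemma~\ref{lem:cost} and Chebyshev's inequality, $y_i=\lambda\mu_i\in[0,A]$ satisfies
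\[
y_{i+1}\ge y_i-\frac a{2J}\,y_i^2-o_{\P}(1).
\]
The map $y\mapsto y-ay^2/(2J)$ is increasing on $[0,A]$, and it is the Euler scheme for $y'=-ay^2/2$. Therefore
\[
y_{J-1}\ge\Big(\frac1A+\frac a2\Big)^{-1}-\delta_J-o_{\P}(1),
\qquad\frac{\mu_J}{\mu_{J-1}}\ge1-\frac AJ-o_{\P}(1),
\]
where $\delta_J\to0$ as $J\to\infty$ for fixed $A$.

It remains to count vertices. We have $x_{J-1}=o(x_-/\lambda)$. By the law of large numbers for Poisson spacings, at least $(1-J^{-1/2}-o_{\P}(1))\mu_{J-1}x_-$ vertices of level $x_-$ have a trace on $I_{J-1}$ longer than $J^{-1/2}/x_-$. At most $(\mu_{J-1}-\mu_J)J^{1/2}x_-$ of them miss $I_J$. The number of vertices meeting $I_J$ is nondecreasing in the level, and $\B^a(X)\subseteq G_n$ on $\good$. Thus
\[
\omega_n\ge\big(1-(A+1)J^{-1/2}-o_{\P}(1)\big)\,y_{J-1}\,\frac{x_-}\lambda .
\]
Letting $J\to\infty$, then $A\to\infty$, then $\eps\to0$, we obtain $\omega_n\ge(2-o_{\P}(1))\,n/(r\lambda)$.

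\subsection{Upper bound}

Now take
\[
a=1-\eps,\qquad h=\sqrt\lambda,\qquad\beta=(1-\eps)ah/2.
\]
The next lemma shows that the loss computed above cannot be avoided. Its error probability is small enough for a union bound over all cliques.

\begin{lemma}\label{lem:loss}
The following holds for $n$ large. Let $x\ge\ell e^h$. Let $I$ be an $\F_x$-measurable union of at most $9x$ disjoint intervals, each inside a vertex of level $x$, with total length $\mu\in[\lambda^{-1},\lambda^{-3/4}]$. Given $\F_x$, with probability at least $1-e^{-8x}$, every clique of $\B^a(xe^h)$ covers a length at most $\mu-\beta\mu^2$ of $I$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, depending only on $\eps$. The constants $c_1,c_2>0$ below depend only on $\eps$, and all estimates are uniform in $x$ and $I$.

Consider levels $z\in[x\lambda^3,xe^h]$. A vertex is \emph{eligible} at level $z$ if it is contained in $I$ and its length, multiplied by $z-x$, lies in $[\delta,1/\delta]$. Scan the marks of $\B^a$ in this range in increasing order. Retain a mark if it falls on two eligible vertices that are disjoint from the vertices of all previously retained marks. Let $D(z)$ be the sum, over the marks retained up to level $z$, of the smaller of the two lengths.

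For each retained mark, a clique of $\B^a(xe^h)$ is disjoint from one of the two marked vertices. So it covers a length at most $\mu-D(xe^h)$ of $I$. We must show that $D(xe^h)\ge\beta\mu^2$ with the stated probability.

\smallskip
\emph{Typical levels.} Fix $z$ and lay the intervals of $I$ end to end. The cuts made since level $x$ form a Poisson process of rate $z-x$ on $[0,\mu]$, which we extend to the half-line. Let $k=\lfloor(1-\delta)\mu(z-x)\rfloor\ge x\lambda^2/2$. Let $\xi_1,\dots,\xi_k$ be the first $k$ spacings multiplied by $z-x$; they are independent standard exponential variables. Put
\[
\psi(\xi,\xi')=\min(\xi,\xi')\,\mathbf 1_{\{\xi,\xi'\in[\delta,1/\delta]\}},\qquad\bar\psi=\E[\psi(\xi_1,\xi_2)].
\]
Note that $\bar\psi\to1/2$ as $\delta\to0$. Call $z$ \emph{typical} if
\[
\sum_{i\le k}\xi_i\le\mu(z-x)\qquad\text{and}\qquad\sum_{i<j\le k}\psi(\xi_i,\xi_j)\ge(\bar\psi-\delta)\binom k2 .
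\]
By Chernoff's bound, the first condition fails with probability exponentially small in $k$. By the inequality of \citet{Hoeffding} for $U$-statistics with bounded kernel, the second fails with probability at most $\exp(-2\lfloor k/2\rfloor\delta^4)$. Let $\mathcal T$ be the event that the atypical levels have measure at most $1$ for $\mathrm dz/z$. By Fubini's theorem and Markov's inequality, $\mathcal T$ fails with probability at most $2he^{-c_1x\lambda^2}$.

\smallskip
\emph{The compensator.} Suppose that $z$ is typical and that $D(z-)<\beta\mu^2$. Only $O(x)=o(k)$ of the $k$ spacings contain an endpoint of one of the intervals of $I$, and the others are vertices. The vertices of the retained marks have total length at most $(1+\delta^{-2})\beta\mu^2=o(\mu)$, since $\beta\mu\le\lambda^{-1/4}$. So they contain $o(k)$ eligible vertices. As $\psi$ is bounded, the compensator $\hat D$ of $D$ increases at level $z$ at rate at least
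\[
\frac{2a}{z^2}\cdot\frac{\bar\psi-\delta-o(1)}{z-x}\binom k2\ge\Big(1-\frac\eps4\Big)\frac{a\mu^2}{2z},
\]
for $\delta$ small and $n$ large. On $\mathcal T$ the typical levels have measure at least $h-3\log\lambda-1\sim h$. Hence, on $\mathcal T\cap\{D(xe^h)<\beta\mu^2\}$,
\[
\hat D(xe^h)\ge(1-\eps/3)\,a\mu^2h/2 .
\]

\smallskip
\emph{Concentration.} The jumps of $D$ are at most $2/(\delta x\lambda^3)$. Let $\theta=\eps\delta x\lambda^3/3$. Every jump $w$ then satisfies $1-e^{-\theta w}\ge(1-\eps/3)\theta w$. It follows that
\[
\exp\big(-\theta D+(1-\eps/3)\theta\hat D\big)
\]
is a supermartingale started from $1$. On $\mathcal T\cap\{D(xe^h)<\beta\mu^2\}$, the final value of the exponent is at least
\[
\theta\,\frac{a\mu^2h}2\big((1-\eps/3)^2-(1-\eps)\big)\ge c_2x\lambda .
\]
So $\P(D(xe^h)<\beta\mu^2\mid\F_x)\le2he^{-c_1x\lambda^2}+e^{-c_2x\lambda}$, which is less than $e^{-8x}$ for $n$ large.
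\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:clique}]
We first count cliques, including the empty one. By Lemma~\ref{lem:basic}(i), $G_k$ has on average at most $(1+r)e^{k/r}$ cliques. By Markov's inequality, w.h.p.\ it has at most $k^2(1+r)e^{k/r}$ cliques for all $k\ge m-1$. A duplication at most triples the number of cliques, and $N(x)\le2rx$ on $\good$. Hence w.h.p., for all $x\ge\ell$,
\begin{equation}\label{eq:count}
\Gamma(x)\text{ has at most }e^{6x}\text{ cliques.}
\end{equation}
Under \eqref{eq:count}, the size $s$ of any clique satisfies $2^s\le e^{6x}$, so $s\le9x$.

Set $z_i=\ell e^{ih}$ for $i\ge1$, and let $\bar\mu_i$ be the largest length of a clique of $\Gamma(z_i)$. Given $\Gamma(z_1)$, a clique with $s$ vertices has length more than $30$ with probability at most $2^se^{-15z_1}$. By \eqref{eq:count}, w.h.p.\ $\bar\mu_1\le30$. By (B4) the sequence $(\bar\mu_i)$ is nonincreasing.

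At each level $z_i$ where \eqref{eq:count} holds, apply Lemma~\ref{lem:loss} to every clique of $\Gamma(z_i)$ with length in $[\lambda^{-1},\lambda^{-3/4}]$. Divide each clique with length in $(\lambda^{-3/4},30]$ into $O(\lambda)$ consecutive parts with lengths in $[\lambda^{-3/4}/2,\lambda^{-3/4}]$, and apply the lemma to each part. The total probability of failure is $O(\lambda\sum_ie^{-2z_i})=o(1)$.

A clique of $\Gamma(z_{i+1})$ is contained, as a union of intervals, in a clique of $\Gamma(z_i)$. On $\good$ it is also a clique of $\B^a(z_{i+1})$. So w.h.p., for all $i$,
\[
\bar\mu_{i+1}\le\max\big(\lambda^{-3/4},\,(1-\beta\lambda^{-3/4}/2)\,\bar\mu_i\big).
\]
Thus $\bar\mu_i\le\lambda^{-3/4}$ after $O(\lambda^{1/4}\log\lambda)=o(h)$ steps. The map $\mu\mapsto\mu-\beta\mu^2$ is increasing on $[0,\lambda^{-3/4}]$, so from then on
\[
\bar\mu_{i+1}\le\max(\lambda^{-1},\,\bar\mu_i-\beta\bar\mu_i^2),
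\qquad\text{whence}\qquad
\frac1{\bar\mu_{i+1}}\ge\min\Big(\lambda,\frac1{\bar\mu_i}+\beta\Big).
\]
Take $i=\lfloor h\rfloor-1$, and write $z_*=z_i\le e^{-h}n/r$. Since $\beta h=(1-\eps)^2\lambda/2$, w.h.p.\ all cliques of $\Gamma(z_*)$ have length at most
\[
\mu_*=\frac2{(1-\eps)^3\lambda}.
\]

Given $\F_{z_*}$, the number of descendants at level $x_+$ of such a clique is dominated by $9z_*$ plus a Poisson variable with mean $\mu_*x_+$. As $\mu_*x_+/z_*\to\infty$, Chernoff's bound and \eqref{eq:count} show that w.h.p.\ all these numbers are at most $(1+\eps)\mu_*x_+$. On $\good$ we have $z_*\le X\le x_+$, and every clique of $G_n$ descends from a clique of $\Gamma(z_*)$. Therefore w.h.p.
\[
\omega_n\le\frac{(1+\eps)^2}{(1-\eps)^3}\cdot\frac{2n}{r\lambda}.
\]
Since $\eps$ is arbitrary, this matches the lower bound.
\end{proof}

\end{document}
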